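\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\C}{\mathbf C}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\uMPS}{\operatorname{uMPS}}

\title{Dimensions of varieties of uniform matrix product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The traces of the words of length $N$ in $d$ matrices of size $D$ parametrize the variety of uniform matrix product states. This variety lies in the space of cyclically invariant tensors, of dimension $\nu\sim d^N/N$, and its dimension is conjectured to be $\min\{(d-1)D^2+1,\nu\}$. We prove the conjecture whenever the ratio $(d-1)D^2/\nu$ lies outside an interval that shrinks to the point $1$ as $N\to\infty$, uniformly in $d$. Above this interval the parametrization is surjective. There are two applications. The least bond dimension that represents every translation invariant state is asymptotic to $\sqrt{d^N/((d-1)N)}$. For each $d$, the conjecture holds for all $N$ at once when $D$ lies outside a set of density zero.
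\end{abstract}

\tableofcontents

\section{Introduction}

Let $d\ge 2$ and let $A=\{0,\dots,d-1\}$. If $X=(X_a)_{a\in A}$ is a tuple of complex $D\times D$ matrices and $z=a_1\cdots a_k$ is a word, we write $X_z=X_{a_1}\cdots X_{a_k}$. A {\it necklace} is a class of words under rotation. Let $\Cyc^N$ be the space of complex functions on the necklaces of length $N$. It is the space of cyclically invariant tensors in $(\C^d)^{\otimes N}$, and we denote its dimension by $\nu(N)$. Consider the map
$$T_N\colon M_D(\C)^d\longrightarrow \Cyc^N,\qquad T_N(X)(z)=\tr X_z .$$
The points of its image are the {\it uniform matrix product states} of {\it bond dimension} $D$. We let $\uMPS(D,d,N)$ denote the Zariski closure of the image. The map is constant on the orbits of simultaneous conjugation, and a general orbit has dimension $D^2-1$. Hence
\begin{equation}\label{expected}
\dim\uMPS(D,d,N)\le\min\{(d-1)D^2+1,\ \nu(N)\}.
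\end{equation}
We call $(D,d,N)$ {\it defective} if the inequality is strict. For $N=2$ one finds symmetric matrices of bounded rank, so defects do occur. The dimension conjecture for uniform matrix product states predicts that there are none for $N\ge3$ (see \cite{CMS}, and \cite{CM} for the first cases).

The aim of this paper is to prove the conjecture in asymptotically sharp form. For every $\varepsilon>0$ we find an $N_0$, independent of $d$ and $D$, such that for $N\ge N_0$:
\begin{itemize}
\item if $(d-1)D^2\ge(1+\varepsilon)\nu(N)$ then $T_N$ is surjective (Theorem \ref{super});
\item if $(d-1)D^2\le(1-\varepsilon)\nu(N)$ then $\dim\uMPS(D,d,N)=(d-1)D^2+1$ (Theorem \ref{sub}).
\end{itemize}
We do not decide the cases between these two bounds, and so the conjecture in its exact form remains open.

Section 2 collects the linear algebra of Hankel matrices that we need. In Section 3 we split off one bond state and pass to a problem that mixes periodic and open boundary conditions. In Section 4 we cover and pack the set of necklaces by product sets with negligible waste. The two theorems are proved in Section 5. We deduce there that, for fixed $d$ and large $D$, at most one length can be defective, and that for almost all $D$ none is. Section 6 lists what is left open.

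These varieties arise in several subjects. In quantum many-body physics they are the standard ansatz for translation invariant states on a ring \cite{PVWC}. In invariant theory, their dimension is the transcendence degree of the traces of one fixed degree in generic matrices. For $D=1$ they are cones over Veronese varieties, and diagonal matrices give the secant varieties, so the conjecture is a noncommutative counterpart of the Alexander--Hirschowitz theorem \cite{AH}.

The closest earlier results known to us are the following. The fundamental theorem for normal matrix product states \cite{MGPSC}, together with the generic spanning length of Klep and \v Spenko \cite{KS}, gives dimension $(d-1)D^2+1$ for $N\ge4\lceil\log_dD\rceil+1$. This covers $D$ up to roughly $d^{N/4}$, while the conjectured range extends to $d^{N/2}/\sqrt{(d-1)N}$. In the other direction, the construction in \cite{PVWC} represents every invariant state with $D\le Nd^{\lfloor N/2\rfloor}$. For fixed $d$ this exceeds the parameter count by a factor of order $N^{3/2}$. Our proofs do not depend on these results.

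\section{Basic linear algebra for products of matrices}

We view a tuple $X$ as a weighted graph. Its vertices, called {\it states}, index the rows and columns, and $(X_a)_{xy}$ is the weight of an edge from $x$ to $y$ with label $a$. Then $\tr X_z$ is the total weight of the closed walks that spell $z$. A dot denotes the derivative along a given variation of the data.

\begin{defn}
A {\it system} with $\rho$ ports is a triple $(\alpha,Y,\beta)$, where $Y$ is a $d$-tuple of square matrices, $\alpha$ is a matrix with rows $\alpha_1,\dots,\alpha_\rho$, and $\beta$ is a matrix with columns $\beta_1,\dots,\beta_\rho$. Its {\it series} is $f(w)=\alpha Y_w\beta\in M_\rho(\C)$. Let $\U$ be a finite set of words that contains the empty word. The system is {\it adapted} to $\U$ if the rows $\alpha_iY_u$ form a basis and the columns $Y_u\beta_i$ form a basis, where $1\le i\le\rho$ and $u\in\U$.
\end{defn}

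\begin{lemma}\label{tree}
Let $\U$ be a set of $n\ge1$ words that is closed under taking prefixes. For a general system of size $n$ with one port, the rows $\alpha Y_u$, $u\in\U$, form a basis. If $\U$ is closed under taking suffixes, the same holds for the columns $Y_u\beta$.
\end{lemma}

\begin{proof}
The condition is open, so one example is enough. Take basis rows $e_u$ for $u\in\U$ and put $\alpha=e_\emptyset$. Let $e_uY_a=e_{ua}$ if $ua\in\U$, and let $e_uY_a=0$ otherwise. Then $\alpha Y_u=e_u$. The second statement follows by transposing.
\end{proof}

Thus adapted systems with one port exist when $\U$ is closed under taking factors. A direct sum of $\rho$ of them is an adapted system with $\rho$ ports.

\begin{lemma}\label{hankel}
Let $(\alpha,Y,\beta)$ be adapted to $\U$. Consider variations $\dot Y$ with $\alpha$ and $\beta$ fixed.
\begin{itemize}
\item[(i)] Suppose $\dot f(uv)=\dot f(uav)=0$ for all $u,v\in\U$ and $a\in A$. Then there is a matrix $\xi$ with $\alpha\xi=0$, $\xi\beta=0$ and $\dot Y_a=[\xi,Y_a]$ for all $a$.
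\item[(ii)] Suppose $\U$ consists of all words of length at most $\kappa$. Then the matrices $\dot f(w)$ with $\kappa+1\le|w|\le2\kappa+1$ can be prescribed arbitrarily.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be the matrix with row blocks $\alpha Y_u$ and let $R$ be the matrix with column blocks $Y_v\beta$, for $u,v\in\U$. Both are invertible.

Proof of (i): The derivatives of $LR$ and of $LY_aR$ vanish. The first fact lets us put $\xi=\dot RR^{-1}=-L^{-1}\dot L$. The second then reads $\dot Y_a=\xi Y_a-Y_a\xi$. The blocks of $\dot L$ and $\dot R$ indexed by the empty word are zero, so $\alpha\xi=0$ and $\xi\beta=0$.

Proof of (ii): Since $L$ is invertible, we may choose the blocks $\alpha Y_u\dot Y_a$ freely. Set them equal to zero for $|u|<\kappa$. Since $R$ is invertible, the matrices
$$F(u,a,v)=\alpha Y_u\dot Y_aY_v\beta,\qquad |u|=\kappa,\quad |v|\le\kappa,$$
remain arbitrary. Write $w=uav$ with $|u|=\kappa$. Then
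$$\dot f(w)=\sum_{w=w'a'v'}\alpha Y_{w'}\dot Y_{a'}Y_{v'}\beta .$$
The terms with $|w'|<\kappa$ vanish, and the term with $w'=u$ is $F(u,a,v)$. If $|w'|>\kappa$, expand $\alpha Y_{w'}$ in the rows of $L$. The term becomes a linear function of matrices $F(u',a',v')$ with $|v'|<|v|$. Hence the map $F\mapsto\dot f$ is unitriangular.
\end{proof}

\begin{remark}
Lemma \ref{hankel} is an infinitesimal form of the classical reconstruction of a weighted automaton from its Hankel matrix \cite{Sch,F}.
\end{remark}

We now describe a way to make the series of a system appear inside a trace.

\begin{defn}\label{tile}
A {\it tile} consists of a set $S$ of words of one length, a set $T$ of words of one length, and injections $i\colon S\to\{1,\dots,\rho\}$ and $j\colon T\to\{1,\dots,\rho\}$. We require that both lengths be at least $2$ and that their sum lie strictly between $N/2$ and $N$.

To {\it attach} the tile to a system, add one new state, called the {\it hub}. For each $x\in S$ add a path that leaves the hub and spells $x$. Its last step enters the states of $Y$ with the weights $\alpha_{i(x)}$. For each $y\in T$ add a path that spells $y$ and ends at the hub. Its first step leaves the states of $Y$ with the weights $\beta_{j(y)}$. The inner states of these paths are new and distinct, and all their other steps have weight $1$.
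\end{defn}

If $|S|,|T|\le b$, then attaching the tile adds at most $bN$ states.

\begin{lemma}\label{trace}
Let $X$ be obtained by attaching tiles to a system with series $f$. For $z\in A^N$ we have
$$\tr X_z=\tr Y_z+\sum f(w)_{i(x),j(y)} .$$
The sum runs over the $N$ rotations of $z$, over the tiles, and over the ways to write the rotated word as $xwy$ with $x\in S$ and $y\in T$.
\end{lemma}

\begin{proof}
A closed walk that meets a new state must leave $Y$, follow a path $y$ to a hub, and return to $Y$ along a path $x$. This takes more than $N/2$ steps, so it happens exactly once. Rotate the walk so that it starts at the hub.
\end{proof}

\section{Splitting off one bond state}

In this section we degenerate a tuple along a splitting $\C^D=\C\oplus\C^{D-1}$. In the limit, the necklaces with one long run of zeroes give matrix entries instead of traces.

\begin{notation}
Fix $D\ge2$ and an integer $m$ with $1\le m\le N-2$. Let $X$ be a $d$-tuple of matrices of size $D-1$. For each $a\ne0$ let $\varphi_a$ be a row vector and let $\psi_a$ be a column vector. Let $\Psi$ be the map that sends $(\varphi,X,\psi)$ to the following numbers:
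\begin{itemize}
\item $\tr X_z$, where $z\in A^N$ and no rotation of $z$ contains $0^m$;
\item $\varphi_aX_w\psi_{a'}$, where $a,a'\ne0$, $|w|\le N-m-2$ and $w$ does not contain $0^m$.
\end{itemize}
A variation of the form $(\dot\varphi_a,\dot X_a,\dot\psi_a)=(-\varphi_a\xi,[\xi,X_a],\xi\psi_a)$ is called {\it inner}. Inner variations lie in the kernel of $d\Psi$.
\end{notation}

\begin{prop}\label{split}
Suppose that at some point every vector in the kernel of $d\Psi$ is inner. Then $\dim\uMPS(D,d,N)=(d-1)D^2+1$.
\end{prop}

\begin{proof}
Introduce further variables $\lambda_a$, $a\in A$. For $\eta\ne0$ put
$$\tilde X_0=\begin{pmatrix}\eta^{-4}\lambda_0&0\\0&X_0\end{pmatrix},\qquad
\tilde X_a=\begin{pmatrix}\eta^{4m-2}\lambda_a&\eta^{2m-1}\varphi_a\\ \eta^{2m-1}\psi_a&X_a\end{pmatrix}\quad(a\ne0).$$
Let $z\ne0^N$. Its nonzero letters cut the cyclic word into runs of zeroes, of lengths $k_1,\dots,k_r\ge0$. During each run, a closed walk either stays at the new state or avoids it. Each run spent at the new state contributes the factor $\eta^{4m-2-4k_i}$, and these factors account for all powers of $\eta$. The exponent is negative if $k_i\ge m$ and positive otherwise. So the lowest power of $\eta$ in $\tr\tilde X_z$ comes from the walks that are at the new state during exactly the runs of length at least $m$. Its coefficient is
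$$\begin{array}{ll}
\tr X_z&\text{if there is no such run},\\
\lambda_0^k\,\varphi_aX_w\psi_{a'}&\text{if } z=0^kawa',\ k\ge m,\ a,a'\ne0,\text{ and $w$ does not contain }0^m,\\
\lambda_0^{N-1}\lambda_a&\text{if } z=0^{N-1}a .
\end{array}$$
For $z=0^N$ the lowest coefficient is $\lambda_0^N$.

Divide each of these traces by its lowest power of $\eta$. We obtain a family of maps in the variables $(\lambda,\varphi,X,\psi)$ that is polynomial in $\eta$. At $\eta=0$ and $\lambda_0\ne0$, the differential has rank $d+\operatorname{rank}d\Psi$. By semicontinuity, this number is at most $\dim\uMPS(D,d,N)$. The hypothesis gives
$$\operatorname{rank}d\Psi\ge d(D-1)^2+2(d-1)(D-1)-(D-1)^2=(d-1)(D^2-1).$$
Adding $d$ gives $(d-1)D^2+1$, and (\ref{expected}) is the opposite inequality.
\end{proof}

\begin{remark}
For secant varieties, specialization along a splitting of a vector space is used in \cite{L,AOP} to pass to a smaller problem with additional types of conditions. Here the additional conditions are the numbers $\varphi_aX_w\psi_{a'}$.
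\end{remark}

\section{Covering and packing necklaces}

From now on $N$ is large. All asymptotic statements refer to $N\to\infty$ and are uniform in $d$.

\begin{notation}
We fix the following for the rest of the paper.
\begin{itemize}
\item $s=\lfloor\frac1{10}\log_3N\rfloor$, $t=\lceil3\log_2N\rceil$ and $\kappa=12t$. Thus $5s\le t$ and $d^t\ge N^3$.
\item $N=p+(2\kappa+1)+q$, where $q\in\{p,p+1\}$.
\item A letter is {\it low} if it is less than $\lfloor d/2\rfloor$. A word is {\it thin} if it has no $s$ consecutive low letters. The number $\theta_k$ of thin words of length $k$ is at least $(1-k2^{-s})d^k$. So $\theta_k\sim d^k$ when $k=O(\log N)$.
\item A word in $A^t$ is a {\it marker} if its first $5s$ letters are low. A random word is a marker with probability at least $3^{-5s}\ge N^{-1/2}$. We order $A^t$ totally, so that $0^t$ comes first and the markers precede all other words.
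\item The positions of $z\in A^N$ are numbered $0,\dots,N-1$. The {\it window} $W_k(z)\in A^t$ is read cyclically from position $k$. The {\it zone} of $z$ is the factor in positions $p-2t,\dots,N-q+2t-1$.
\end{itemize}
\end{notation}

Since $5s\le t$, we have the following fact.
\begin{equation}\label{star}
\parbox{0.85\textwidth}{If the zone of $z$ has no $5s$ consecutive low letters, then $W_k(z)$ is not a marker for $p-t\le k\le N-q+t$.}
\end{equation}

For $h\in A^t$, let $S_h$ be the set of $x\in A^p$ that begin with $h$ and whose factors of length $t$ are all at least $h$. Let $T_h$ be the set of $y\in A^q$ such that the factors of length $t$ of $yh$ are all at least $h$. For $z=xwy\in A^N$, the condition $(x,y)\in S_h\times T_h$ says that $W_0(z)=h$ and that $W_k(z)\ge h$ unless $p-t<k<N-q$.

Suppose $h$ is a marker other than $0^t$. Let $S_h'\subseteq S_h$ consist of those $x$ in which $h$ occurs only once and whose last $2t$ letters form a thin word. Let $T_h'\subseteq T_h$ consist of those $y$ such that $h$ occurs only once in $yh$ and whose first $2t$ letters form a thin word. For all other $h$ put $S_h'=T_h'=\emptyset$.

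\begin{lemma}\label{count}
Every necklace of length $N$ contains a word $xwy$ with $(x,y)\in S_h\times T_h$ for some $h$. Moreover $\nu(N)\sim d^N/N$ and
$$\sum_h|S_h||T_h|\ \sim\ \sum_h|S_h'||T_h'|\ \sim\ \frac{d^{p+q}}N .$$
\end{lemma}

\begin{proof}
For the first claim, rotate a smallest window to position $0$.

Let $P\subseteq A^N$ be the set of all words $xwy$ with $(x,y)\in\bigcup_hS_h\times T_h$. Define $P'$ in the same way from the primed sets. By the first claim, $|P|\ge\nu(N)\ge d^N/N$. Let $P''$ be the set of $z\in P$ such that
\begin{itemize}
\item[(a)] $W_0(z)$ differs from $0^t$ and from every other window,
\item[(b)] $W_0(z)$ is a marker,
\item[(c)] the zone of $z$ is thin.
\end{itemize}
Then $P''\subseteq P'\subseteq P$. By (\ref{star}), $W_0(z)$ is the unique smallest window of each $z\in P''$, so $|P''|\le d^N/N$. It remains to show that a random $z\in A^N$ lies in $P\setminus P''$ with probability $o(1/N)$.

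Condition (a) fails with probability at most $Nd^{-t}\le N^{-2}$. If $z\in P$ fails (b), then none of $\lfloor p/t\rfloor$ disjoint windows inside $x$ is a marker. This has probability at most $\exp(-N^{-1/2}\lfloor p/t\rfloor)$.

Now put $r=p-3t$. If $z\in P$ satisfies (a), then $W_0(z)$ is strictly smaller than every other window at cyclic distance at most $r$. In any word, at most $N/r$ positions have this property. By symmetry under rotation, position $0$ has it with probability at most $1/r$. This event does not involve the letters of the zone. Hence the probability that $z\in P$ satisfies (a) and fails (c) is at most $r^{-1}(2\kappa+1+4t)2^{-s}=o(1/N)$.
\end{proof}

\begin{remark}
Choosing a position by its smallest window is the method of minimizers \cite{SWA,R}. The primed sets play the role of a comma-free code \cite{GGW}.
\end{remark}

Put $b=d^{p-2t}$ and $Q_0=d^{p+q}/(Nb^2)$, so that $d^{4t}\le NQ_0\le d^{4t+1}$. Divide each of the sets $S_h,T_h,S_h',T_h'$ into blocks of size $b$ and at most one smaller block. A {\it covering rectangle} is the product of a block of $S_h$ and a block of $T_h$. A {\it packing rectangle} is the product of a block of $S_h'$ and a block of $T_h'$, both of size $b$. Let $Q$ and $Q'$ be the numbers of rectangles of the two kinds. The rounding changes these numbers by at most $3d^{3t+1}=o(Q_0)$. So Lemma \ref{count} gives
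\begin{equation}\label{Q}
Q\sim Q'\sim Q_0 .
\end{equation}

Both constructions of the next section use $gb$ ports, divided into $g$ groups of size $b$. A {\it cell} is an ordered pair of groups. If $S\times T$ is a rectangle and $e\in A^k$, we call $(Se,T)$ a {\it piece of level $k$}. To {\it place} the piece in a cell is to make it a tile, by injecting $Se$ into the first group and $T$ into the second. In Lemma \ref{trace}, such a tile involves only the $f(w)$ with $|w|=2\kappa+1-k$.

\begin{lemma}\label{size}
Suppose $g^2\sim(d-1)Q_0/d$ and $n\sim d^{\kappa+1}/(d-1)$.
\begin{itemize}
\item[(i)] $(d-1)(gbn)^2\sim\nu(N)$.
\item[(ii)] If each cell receives at most $2\kappa+1$ pieces, then attaching all the tiles adds at most $d^{p+3t}=o(gbn)$ states.
\end{itemize}
\end{lemma}

\begin{proof}
We have $(d-1)g^2b^2n^2\sim Q_0b^2d^{2\kappa+1}=d^N/N$, which is (i). The number of new states is at most
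$$(2\kappa+1)g^2bN\le2(2\kappa+1)d^{p+2t+1}\le d^{p+3t},$$
while $gbn\ge bd^\kappa/2=d^{p+10t}/2$.
\end{proof}

\section{Non-defectivity for long rings}

We begin with the case in which there are more parameters than coordinates. As in the regular-cancellation criterion of Buczy\'nski and Micha\l ek \cite{BM}, we look for a zero of the map at which its differential is surjective.

\begin{thm}\label{super}
For every $\varepsilon>0$ there is an $N_0$ with the following property. If $d\ge2$, $N\ge N_0$ and $(d-1)D^2\ge(1+\varepsilon)\nu(N)$, then $T_N\colon M_D(\C)^d\to\Cyc^N$ is surjective.
\end{thm}

\begin{proof}
Let $g$ be the least positive even integer with
$$\sum_{k=0}^{\kappa}\left\lfloor\frac{g(g-1)}{d^k}\right\rfloor\ge Q .$$
By (\ref{Q}) we have $g^2\sim(d-1)Q_0/d$. Give each covering rectangle a level $k\in\{0,\dots,\kappa\}$, using level $k$ at most $\lfloor g(g-1)/d^k\rfloor$ times. Replace a rectangle of level $k$ by all $d^k$ of its pieces of level $k$. There are then at most $g(g-1)$ pieces of each level. Place the pieces of each level in distinct cells off the diagonal.

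Let $\U$ be the set of all words of length at most $\kappa$, and put $n=|\U|$ and $\rho=gb$. Choose a system $(\alpha^0,Y^0,\beta^0)$ with one port that is adapted to $\U$, and choose $\zeta$ with $\zeta^N=-1$. Let $(\alpha,Y,\beta)$ be the direct sum of the systems $(\alpha^0,\zeta^iY^0,\beta^0)$ for $1\le i\le\rho$. It is adapted to $\U$. Let $X$ be the result of attaching all the tiles. By Lemma \ref{size}, the size of $X$ is at most $D$ for large $N$. Padding with zeroes does not change traces, so it is enough to prove surjectivity for matrices of the size of $X$.

Since $\rho$ is even, $\tr Y_z=0$ for every $z\in A^N$. The matrices $f(w)$ are diagonal, and all tiles lie off the diagonal. So Lemma \ref{trace} gives $T_N(X)=0$.

Now fix a necklace. By Lemma \ref{count} it contains a word $xwy$, where $x\in S$ and $y\in T$ for one of our tiles $(S,T)$, and $\kappa+1\le|w|\le2\kappa+1$. By Lemma \ref{hankel}(ii) there is a $\dot Y$ such that $\dot f(w)_{i(x),j(y)}=1$, while all other entries of $\dot f$ in this range of lengths vanish. The $(i,j)$ entry of $\dot f$ depends only on the $(i,j)$ blocks of $\dot Y$. We may therefore take the diagonal blocks of $\dot Y$ to be zero, and then every $\tr Y_z$ has derivative zero.

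A pair of ports and the length of $w$ determine at most one tile and one pair $(x,y)$. By Lemma \ref{trace}, the derivative of $T_N$ along $\dot Y$ is thus a positive multiple of the indicator function of the chosen necklace. Hence $dT_N$ is surjective at $X$, and the image of $T_N$ contains a neighbourhood of $0$. Since $T_N$ is homogeneous, the image is all of $\Cyc^N$.
\end{proof}

The case with fewer parameters than coordinates is harder, because the entries that involve the attached states must also be determined. For these we use the additional conditions from Section 3.

\begin{thm}\label{sub}
For every $\varepsilon>0$ there is an $N_0$ with the following property. If $d\ge2$, $N\ge N_0$ and $(d-1)D^2\le(1-\varepsilon)\nu(N)$, then $\dim\uMPS(D,d,N)=(d-1)D^2+1$.
\end{thm}

\begin{proof}
The case $D=1$ is clear. For $D\ge2$ we verify the hypothesis of Proposition \ref{split} with $m=4t$.

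\medskip
{\it Step 1: the tiles.} Let $\U$ be the set of thin words of length at most $\kappa$. It is closed under taking factors, and $n=|\U|\sim d^{\kappa+1}/(d-1)$. Let $g$ be the largest integer with
$$\sum_{k=0}^{2\kappa}\left\lceil\frac{g^2}{\theta_k}\right\rceil\le Q' .$$
By (\ref{Q}) we have $g^2\sim(d-1)Q_0/d$. For each $k\in\{0,\dots,2\kappa\}$ reserve $\lceil g^2/\theta_k\rceil$ packing rectangles, using no rectangle twice. Among their pieces $(Se,T)$ of level $k$ with $e$ thin, choose $g^2$ and place one in each cell. This time the diagonal cells are included. By Lemma \ref{size} we have $D\le gbn$ for large $N$, and the set $M$ of states added by the tiles has at most $d^{p+3t}$ elements.

Call $z\in A^N$ a {\it test word} if $z=xewy$, where $xe$ and $y$ belong to one tile and $w$ has the form $uv$ or $uav$ with $u,v\in\U$ and $a\in A$. The zone of $z$ is made of five thin words and at most one more letter. So it has no $5s$ consecutive low letters. By (\ref{star}) and the definition of the primed sets, $W_0(z)$ is the unique smallest window of $z$, and it is not $0^t$. In particular no rotation of $z$ contains $0^m$, so $\tr X_z$ is a coordinate of $\Psi$.

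We claim that the sum in Lemma \ref{trace} has only one term for a test word $z$. Suppose that the rotation starting at a position $k\ne0$ contributes. Then $W_k(z)$ is a marker. The smaller window $W_0(z)$ sits at position $N-k$ of the rotated word, so $p-t<N-k<N-q$. This gives $p-t\le k\le N-q+t$, which contradicts (\ref{star}). For $k=0$, the word $z$ determines $x$ and $y$. These determine the rectangle and its level, hence $e$, and hence the tile. This proves the claim.

\medskip
{\it Step 2: the point.} We divide the $D-1$ states into a set $H$, the set $M$, and $\rho n$ states that we call the {\it bulk}. If $D-1\le2d^{p+3t}$, we discard the tiles and take $M=\emptyset$ and $\rho=0$. Otherwise we put $\rho=\lfloor(D-1-2|M|)/n\rfloor$. Since $n\le d^{p+3t}$, in both cases
$$0\le\rho\le gb,\qquad \max\{1,|M|\}\le|H|\le2d^{p+3t}.$$
On the bulk we put a system $(\alpha,Y,\beta)$ with $\rho$ ports that is adapted to $\U$. We attach the tiles, with the convention that $\alpha_i=0$ and $\beta_i=0$ for $i>\rho$. We multiply the last edge of every path into a hub by a number $\tau\ne0$.

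Put $\ell=p+3t+2$. At least $d^\ell/2\ge|H|$ words of length $\ell$ avoid $0^t$. So there is a set $\Z$ of $|H|$ words, closed under taking prefixes, all of which avoid $0^t$ and have length at most $\ell$. Let $\Z^*$ be the set of their reversals. By Lemma \ref{tree} there is a system $(\varphi_1,K,\psi_1)$ on $H$ such that the rows $\varphi_1K_z$, $z\in\Z$, form a basis and the columns $K_v\psi_1$, $v\in\Z^*$, form a basis. Extend $\varphi_1$ and $\psi_1$ by zero to all states, and put $\varphi_a=0$ and $\psi_a=0$ for $a\ge2$.

There are $(d-1)|H|+1>|M|$ words $za\notin\Z$ with $z\in\Z$ and $a\in A$. Assign a different one to each state $\mu\in M$. Fix $\sigma\ne0$. Define the matrix $B_a$ of edges from $H$ to $M$ by
$$\varphi_1K_zB_a=\begin{cases}\sigma e_\mu&\text{if $za$ is assigned to $\mu$,}\\0&\text{otherwise,}\end{cases}\qquad z\in\Z .$$
Define the edges from $M$ to $H$ in the transposed way, using the columns $K_v\psi_1$ and the reversed words. There are no edges between $H$ and the bulk. This completes the definition of $(\varphi,X,\psi)$.

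\medskip
{\it Step 3: spanning.} Write $r_z=\varphi_1X_z$ and $c_v=X_v\psi_1$. A word is {\it basic} if it lies in $\Z$ or is assigned to a state of $M$. A word is {\it short} if it is a basic word followed by at most one letter. A word is {\it long} if it is a short word followed by a word of $\U$. For columns we use the same names for the reversed words. Note that $\U$ is closed under reversal.

By induction on the length, for $z\in\Z$ the row $r_z$ is supported on $H$ and equals $\varphi_1K_z$. If $za$ is assigned to $\mu$, then $r_{za}=\varphi_1K_{za}+\sigma e_\mu$. So the basic rows form a basis of the space of rows supported on $H\cup M$.

The long rows span the space of all rows. To see this, let $i\le\rho$ and $u\in\U$. Some $\mu\in M$ and $a\in A$ are such that the bulk part of $e_\mu X_a$ is $\alpha_i$. The row $e_\mu X_aX_u$ is a combination of long rows. Sort the walks by the step at which they last enter the bulk. This shows that the bulk part of $e_\mu X_aX_u$ is $\alpha_iY_u$ plus a combination of rows $\alpha_{i'}Y_{u'}$, with $u'$ a proper suffix of $u$. By induction on $|u|$, every $\alpha_iY_u$ lies in the span of the long rows, and these rows span the bulk. The same statements hold for columns.

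Consider a short row word $z$ and a long column word $v$, or a long row word $z$ and a short column word $v$. Every run of zeroes in $zv$ has length at most $2t+s+1<m$. Moreover
$$|zv|\le2(\ell+2)+\kappa\le N-6t+7\le N-m-2 .$$
Hence $r_zc_v$ is a coordinate of $\Psi$.

\medskip
{\it Step 4: the variation is supported on the bulk.} Let $(\dot\varphi,\dot X,\dot\psi)$ lie in the kernel of $d\Psi$. Choose short columns that form a basis of the span of all short columns. Extend them by long columns to a basis $(c_v)_{v\in V}$ of the space of all columns. An inner variation has $\dot c_v=\xi c_v$. After subtracting one, we may assume that $\dot c_v=0$ for all $v\in V$.

Let $z$ be short. Then $\dot r_zc_v=0$ for all $v\in V$, so $\dot r_z=0$. Let $v$ be short, and write $c_v=\sum\gamma_{v'}c_{v'}$ with short words $v'\in V$ and constants $\gamma_{v'}$. For each long $z$, the derivative of $r_z(c_v-\sum\gamma_{v'}c_{v'})$ vanishes, and it equals $r_z\dot c_v$. The long rows span, so $\dot c_v=0$.

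For basic $z$ and $v$ we now get
$$r_z\dot X_a=\dot r_{za}-\dot r_zX_a=0,\qquad \dot X_ac_v=\dot c_{av}-X_a\dot c_v=0 .$$
So the rows and columns of $\dot X_a$ indexed by $H\cup M$ vanish. The empty word gives $\dot\varphi_1=0$ and $\dot\psi_1=0$. For $a\ge2$, the coordinates $\varphi_ac_v$ and $r_z\psi_a$ with $v$ and $z$ long give $\dot\varphi_a=0$ and $\dot\psi_a=0$. Only a variation $\dot Y$ of the bulk remains. This conclusion holds for all nonzero $\sigma$ and $\tau$, and it finishes the proof when $\rho=0$.

\medskip
{\it Step 5: the bulk.} Let $\Theta_{\sigma,\tau}$ be the linear map that sends $\dot Y$ to the derivatives of $\tau^{-1}\tr X_z$, for all test words $z$. Put
$$\Gamma=\{([\xi,Y_a])_{a\in A}\ :\ \alpha\xi=0,\ \xi\beta=0\}.$$
The bulk is joined to the other states only through $\alpha$ and $\beta$. Extending $\xi$ by zero therefore shows that every element of $\Gamma$ is an inner variation. Thus $\Gamma\subseteq\ker\Theta_{\sigma,\tau}$ for all $\sigma$ and all $\tau\ne0$.

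For $\sigma=0$ the set $H$ is disconnected from the other states. By Lemma \ref{trace} and Step 1, as $\tau\to\infty$ the coordinate of $\Theta_{0,\tau}$ at the test word $xewy$ tends to $\dot f(w)_{i(xe),j(y)}$. Each cell contains a piece of each level, and the blocks have size exactly $b$. So these limits include every entry of $\dot f(w)$, for every nonempty $w$ of the form $uv$ or $uav$. Also $\dot f(\emptyset)=0$. By Lemma \ref{hankel}(i), the kernel of the limit map is $\Gamma$.

By semicontinuity, $\ker\Theta_{0,\tau}=\Gamma$ for some large $\tau$, and then $\ker\Theta_{\sigma,\tau}=\Gamma$ for some small $\sigma\ne0$. For these values the variation $\dot Y$ left in Step 4 lies in $\Gamma$, so it is inner. Proposition \ref{split} now applies.
\end{proof}

Theorem \ref{super} and the bound (\ref{expected}) give the first application.

\begin{coro}
Let $D_{\max}(d,N)$ be the least bond dimension that represents every tensor in $\Cyc^N$, and let $D_{\rm gen}(d,N)$ be the least one that represents a general tensor. As $N\to\infty$, uniformly in $d\ge2$,
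$$D_{\max}(d,N)\sim D_{\rm gen}(d,N)\sim\sqrt{\frac{d^N}{(d-1)N}} .$$
\end{coro}

\begin{coro}
Fix $d\ge2$.
\begin{itemize}
\item[(i)] For every sufficiently large $D$, there is at most one $N$ such that $(D,d,N)$ is defective.
\item[(ii)] The set of $D$ for which such an $N$ exists has natural density zero.
\end{itemize}
\end{coro}

\begin{proof}
Fix $\varepsilon\le1/10$. Take $N_0$ as in the two theorems, and so large that $\nu(N+1)\ge\frac32\nu(N)$ for $N\ge N_0$. A weighted cycle on $N$ states represents any multiple of the indicator function of one necklace, and traces add under direct sums. So $T_N$ is surjective for $D\ge N\nu(N)$. Hence no $N<N_0$ is defective once $D$ is large.

For $N\ge N_0$, a defect requires
$$(1-\varepsilon)\nu(N)<(d-1)D^2<(1+\varepsilon)\nu(N).$$
These intervals are pairwise disjoint, which proves (i). They grow geometrically and have relative length $O(\varepsilon)$. So the corresponding integers $D$ have upper density $O(\varepsilon)$. Letting $\varepsilon\to0$ proves (ii).
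\end{proof}

\section{Closing Remarks and Open Questions}

\noindent THE CRITICAL RANGE

The losses in our argument come from the words that are not thin, from the necklaces that are covered more than once, and from the attached states. Their relative size tends to zero, but it is far larger than the relative change in $(d-1)D^2$ caused by replacing $D$ with $D+1$. A further idea seems necessary to reach the exact threshold. The method also requires $N$ to be large, so it does not treat a fixed length with $d\to\infty$.

\medskip
\noindent OPEN QUESTIONS

\begin{question}
Is there an $N_0$ such that no triple $(D,d,N)$ with $N\ge N_0$ is defective?
\end{question}

\begin{question}
Do Theorems \ref{super} and \ref{sub} hold for each fixed $N\ge3$ when $d$ is large?
\end{question}

\begin{question}
In the range of Theorem \ref{sub}, a general fibre of $T_N$ is a finite union of conjugation orbits. Are these exactly the $N$ orbits obtained from one another by multiplying by $N$-th roots of unity?
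\end{question}

\end{document}
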